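\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathfrak{W}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\p}{\partial}
\allowdisplaybreaks[4]
\begin{document}

\title{On realizations of the Witt and Virasoro algebras in spaces of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain local normal forms, near generic points, for all realizations of the Witt algebra by vector fields in $\R^n$, with $n$ arbitrary. We prove that the transitive realizations in $\R^n$ depend on exactly $\lfloor n^2/8\rfloor$ essential parameters. Complete lists are given for $n\le4$. For $n=3$ there are seventeen realizations and two one-parameter families, which corrects the list of Zhdanov and Huang. As an application we find the second-order equations invariant under a two-parameter family of realizations in $\R^4$.
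\end{abstract}

\section{Introduction}

Lie's methods are at their most effective when the symmetry group of an equation contains arbitrary functions. The standard illustration is the Liouville equation $u_{tx}=e^u$, which admits the operators
\[
f(t)\p_t-f'(t)\p_u,\qquad g(x)\p_x-g'(x)\p_u .
\]
For Laurent polynomials $f$ and $g$, each of these families is a copy of the Witt algebra. The same algebra occurs among the symmetries of the Kadomtsev--Petviashvili equation \cite{dav}. To search systematically for such equations, one has to know in how many ways it can be realized by vector fields.

For finite-dimensional Lie algebras this kind of question goes back to Lie; see \cite{pop} for results and references. For the Witt and Virasoro algebras it was taken up by Zhdanov and Huang \cite{zh1,zh2} (see also \cite{hz}). By integrating the commutation relations they obtained a list of eleven realizations in $\R^3$, and they showed that the central element vanishes there.

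The closest later work is algebraic. Petukhov and Sierra \cite{ps} proved a structure theorem for subalgebras of finite codimension in the complex Virasoro algebra, and listed those of codimension at most three. Since a transitive realization is governed by its isotropy subalgebra \cite{gs}, the complex counterpart of the list in $\R^3$ is implicit in their paper. Buzaglo and Ingalls \cite{bi} classified the subalgebras of the Witt algebra up to finite codimension. For actions of diffeomorphism groups, Chen and Mann \cite{cm} described the orbits by means of configurations of points and jets.

In this paper we treat all dimensions at once. Theorem~\ref{normal} gives a normal form for every smooth realization, transitive or not. Theorems~\ref{three} and~\ref{four} make it explicit in $\R^3$ and $\R^4$. The principal result is Theorem~\ref{moduli}:
\begin{quote}
\emph{the transitive realizations of the Witt algebra in $\R^n$ depend on exactly $\lfloor n^2/8\rfloor$ essential parameters, for every $n\ge1$.}
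\end{quote}
The lower bound comes from subspaces of an abelian quotient. This device is familiar from subgroup growth \cite{sha} and from curve singularities \cite{mum,boz}. The constant $1/8$ appears in \cite{sha}, and also in a conjecture of Pflueger \cite{pfl} on the effective weight of numerical semigroups. The upper bound is the substantial part. Like the effective weight, it counts generators against gaps, but it also uses the relations imposed by two generic elements of the isotropy subalgebra. No result of \cite{boz,mum,pfl,sha} is needed.

Section 2 contains the definitions and the classification procedure. Normal forms and lists are obtained in Section 3, and the parameters are counted in Section 4. Section 5 deals with the Virasoro algebra and Section 6 with invariant equations. The last section summarizes the results.

\section{Notations and definitions}

Let $\mathcal A=\R[z,z^{-1}]$. The Witt algebra $\W$ consists of the elements $L_f=f\p_z$, $f\in\mathcal A$, with $[L_f,L_g]=L_{fg'-f'g}$. The elements $L_k=-z^{k+1}\p_z$ satisfy $[L_k,L_l]=(k-l)L_{k+l}$. The Virasoro algebra $\mathfrak V$ has an additional central element $C$, and
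\[
[L_k,L_l]=(k-l)L_{k+l}+\tfrac1{12}k(k^2-1)\delta_{k,-l}C .
\]

A \emph{realization} is a homomorphism $\rho$ into the smooth vector fields on an open subset of $\R^n$. The \emph{isotropy subalgebra} $\fk_p$ consists of the elements whose fields vanish at $p$. Its codimension $q$ is the \emph{rank}. The rank is lower semicontinuous and bounded, so it is locally constant on an open dense set. A realization is \emph{transitive} if $q=n$. Two realizations are \emph{inequivalent} if no change of variables carries an open piece of one onto an open piece of the other, each $L_k$ going to $L_k$.

We use the following result.

\medskip\noindent
\textbf{Theorem PS} \cite[Theorem 1.2]{ps}. \emph{A subalgebra of finite codimension in $\mathfrak V\otimes\C$ contains $C$ and $F\,\C[z,z^{-1}]\p_z$ for some Laurent polynomial $F\ne0$.}
\medskip

Put $e_j=s^{j+1}\p_s$, so that $[e_i,e_j]=(j-i)e_{i+j}$. Given the rank $q$, set $N=2q$. Let $\fj_\R$ and $\fj_\C$ be the real and complex spans of $e_0,e_1,\dots$, taken modulo $s^N$. For a \emph{type} $(a,b)$, with $r=a+2b$, put
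\[
\fg=\fj_\R^{\,a}\oplus\fj_\C^{\,b}.
\]
This is the real Lie algebra of the group $G$ of $(a+b)$-tuples of invertible substitutions $s\mapsto g_1s+g_2s^2+\cdots$ modulo $s^N$. Two subalgebras of $\fg$ are \emph{conjugate} if they are related by $G$, by permutations of like summands, and by complex conjugation in the summands $\fj_\C$.

Let $\mathcal F$ be the manifold of tuples of truncated series
\[
\Phi_i(s)=z_i+z_{i1}s+\dots+z_{i,N-1}s^{N-1},\qquad z_{i1}\neq0,\quad i=1,\dots,a+b .
\]
The series are real for $i\le a$ and complex for $i>a$. The $r$ points $z_1,\dots,z_{a+b},\bar z_{a+1},\dots,\bar z_{a+b}$ are required to be distinct and nonzero. The algebra $\W$ acts on $\mathcal F$ by prolongation:
\begin{equation}\label{prol}
L_f:\quad \delta\Phi_i(s)=f(\Phi_i(s))\bmod s^N .
\end{equation}
This action is transitive by Hermite interpolation. It commutes with the free action of $G$ by substitutions in $s$.

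For a subalgebra $\fh\subset\fg$ of codimension $q-r$, the \emph{model} $\fR(\fh)$ is the realization induced by \eqref{prol} on the local spaces of $\fh$-orbits in $\mathcal F$. It is transitive of rank $q$. Its isotropy subalgebra at $\Phi$ consists of the fields whose expansions in the local coordinates $\Phi_i$ form an element of $\fh$. Formulae for it are obtained by linear algebra: restrict \eqref{prol} to a slice transversal to the orbits and project along them. A smooth family $\fh(y)$, $y\in\R^{n-q}$, gives in the same way a model $\fR(\fh(y))$ in $n$ variables, with invariants $y$.

The classification now takes three steps:
\begin{itemize}
\item reduce an arbitrary realization to a model;
\item list the subalgebras $\fh$ up to conjugacy for small $q$;
\item count the parameters of the conjugacy classes for all $q$.
\end{itemize}

\section{Realizations of the Witt algebra}

Let $\fk\subset\W$ be a subalgebra of codimension $q\geq1$. By Theorem PS, the largest $\mathcal A$-submodule of $\fk$ is $F\W$, where $F=\prod_{i=1}^r(z-z_i)^{N_i}$ is a real polynomial with distinct nonzero roots $z_i$. We call $\{z_i\}$ the \emph{support} of $\fk$.

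\begin{lemma}\label{support}
All elements of $\fk$ vanish on the support. Moreover $1\le r\le q$ and $N_i\le2q$.
\end{lemma}

\begin{proof}
We may complexify. If $L_g\in\fk$, then $[L_g,L_{Fh}]\equiv L_{gF'h}$ modulo $F\W$ for every $h$. Thus $gF'\W\subset\fk$ and $F$ divides $gF'$, so $g(z_i)=0$. In particular $r\le q$.

Put $F_i=F/(z-z_i)^{N_i}$. Call $j\ge0$ a gap if no element of $\fk\cap F_i\W$ has order $j+1$ at $z_i$. There are at most $q-r\le q-1$ gaps, and the sum of two distinct non-gaps is a non-gap. If $\gamma\geq1$ is a gap, each pair $\{j,\gamma-j\}$ with $1\le j<\gamma/2$ therefore contains a gap. Hence $\lceil\gamma/2\rceil\le q-1$. All orders $\ge2q$ thus occur, so $F_i(z-z_i)^{2q}\W\subset\fk$ and $N_i\le2q$.
\end{proof}

\begin{theorem}\label{normal}
Let $\rho$ be a realization of $\W$ on an open subset of $\R^n$.
\begin{enumerate}
\item Near each point of an open dense subset, either $\rho=0$ or a change of variables turns $\rho$ into a piece of a model $\fR(\fh(y))$.
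\item Two models have a common open piece if and only if they have the same rank and type and, on some open set, there is a change $y\mapsto\tilde y$ such that $\fh(y)$ and $\tilde\fh(\tilde y)$ are conjugate.
\item For each rank there are finitely many analytic families $\fh_j(\lambda)$, parametrized by open cubes, which together contain exactly one member of each conjugacy class. In part 1 one can take $\fh(y)=\fh_j(\lambda(y))$ with $\lambda(y)$ smooth.
\end{enumerate}
\end{theorem}

\begin{proof}
1. We may assume that the rank $q\ge1$ is constant. Let $F_p$ be the polynomial attached to $\fk_p$. The linear map
\[
g\mapsto\big(\rho(L_{z^kg})_p\big)_{k\in\mathbb Z}
\]
has kernel $F_p\mathcal A$, so its rank is $\deg F_p$. This rank is lower semicontinuous in $p$, and at most $2q^2$ by Lemma~\ref{support}. It is therefore locally constant on an open dense set, where the coefficients of $F_p$ are smooth by Cramer's rule. On a smaller open dense set the number of distinct roots is locally constant. There the multiplicities and the type are locally constant, and the roots $z_i(p)$ are smooth.

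Let a dot denote differentiation along $\rho(L_f)$. For $h\in\mathcal A$, the vector field $p\mapsto\rho(L_{F_ph})_p$ is zero. Its commutator with $\rho(L_f)$ shows that $(\dot F+fF')h\,\p_z\in\fk_p$ for all $h$. Hence $F$ divides
\[
\dot F+fF'=F\sum_iN_i\frac{f(z)-\dot z_i}{z-z_i},
\]
which means that
\begin{equation}\label{move}
\rho(L_f)z_i=f(z_i).
\end{equation}

Consider the manifold of pairs $(p,\Phi)$ with $\Phi_i(0)=z_i(p)$. By \eqref{move} it is invariant under the diagonal action of $\W$. By Lemma~\ref{support}, an element of $\W$ which vanishes at $\Phi$ also vanishes at $p$. So the diagonal fields span an involutive distribution which projects isomorphically onto $T\mathcal F$.

Fix $(p_0,\Phi_0)$. By \eqref{move} we can choose a transversal $\Sigma$ to the orbits through $p_0$ on which all $z_i$ are constant. The leaves through the points $(y,\Phi_0)$, $y\in\Sigma$, are graphs over a neighbourhood of $\Phi_0$. They define a smooth $\W$-equivariant map $\pi(\Phi,y)$ with $\pi(\Phi_0,y)=y$, which is a submersion near $(\Phi_0,p_0)$.

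By a dimension count, $\ker d\pi$ is spanned by the values at $\Phi$ of the elements of $\fk_{\pi(\Phi,y)}$. These vanish on the support, so $\ker d\pi$ is tangent to the $G$-orbits and corresponds to a subalgebra $\fh(\Phi,y)\subset\fg$. The flows of $\W$ preserve both $\ker d\pi$ and the generators of $G$, and they are transitive on $\mathcal F$. Thus $\fh(\Phi,y)$ does not depend on $\Phi$, and $\pi$ identifies a piece of $\fR(\fh(y))$ with $\rho$.

2. An equivalence preserves orbits and isotropy subalgebras, which gives necessity. For the converse, note that conjugacy is a semialgebraic relation on a Grassmannian. By semialgebraic choice and stratification \cite{bcr,vdd}, a conjugating transformation can be chosen analytically on each of finitely many locally closed strata of the set of conjugate pairs. Near each point of an open dense set, a smooth family stays in one stratum. There the conjugating transformation depends smoothly on $y$, and its action on $\mathcal F$ is the required equivalence.

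3. The same results give a semialgebraic set of representatives, which is a finite union of analytic cells. They also give a piecewise analytic reduction of each subalgebra to its representative. Now argue as in part 2.
\end{proof}

The proof also shows that a transitive realization is determined near $p$ by $\fk_p$.

Turn now to the subalgebras. Call $\fh$ \emph{decomposable} if it is a direct sum along a partition of the summands of $\fg$ into two nonempty groups. Its model is then the diagonal action on a product of two models of lower rank. The finest partition along which $\fh$ splits is unique, so it suffices to list the indecomposable subalgebras. We write their components as $u=\sum u_je_j$, $v=\sum v_je_j$, $w=\sum w_je_j$.

\begin{lemma}\label{list}
Up to conjugacy, the indecomposable subalgebras of rank $q\le4$ are given by the following equations, without repetition except as indicated.

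\smallskip\noindent
\emph{Type $(1,0)$.} The graded subalgebras $u_j=0$, $j\in\Gamma$, of rank $|\Gamma|+1$, where $\Gamma$ is one of
\begin{gather*}
\emptyset;\qquad\{0\},\{1\},\{2\};\qquad\{0,1\},\{0,2\},\{1,2\},\{1,3\},\{1,4\},\{2,3\};\\
\{0,1,2\},\{0,1,3\},\{0,1,4\},\{0,2,3\},\{1,2,3\},\{1,2,4\},\\
\{1,2,5\},\{1,2,6\},\{1,3,4\},\{1,3,5\},\{1,4,6\},\{2,3,4\};
\end{gather*}
and the subalgebras
\[
(u_0=0,\ u_2=u_1),\qquad(u_0=u_3=0,\ u_2=u_1),\qquad(u_0=u_1=0,\ u_4=\pm u_2).
\]
\emph{Type $(2,0)$.} In rank three, $v_0=\lambda u_0$ with $0<|\lambda|\le1$. In rank four,
\begin{gather*}
(u_j=0,\ v_0=\lambda u_0),\quad j=1,2,\ \lambda\ne0;\\
(u_0=0,\ v_0=u_1+\lambda u_2),\quad\lambda\in\R;\qquad(u_0=0,\ v_0=\pm u_2);\\
(v_0=u_0,\ v_1=u_1);\qquad(2v_0=u_0,\ v_2=u_1);\qquad(v_0=u_0,\ v_2=\pm u_2).
\end{gather*}
\emph{Type $(0,1)$.} In rank two, $\fh=\fg$. In rank three, $\operatorname{Re}(e^{i\theta}u_0)=0$ with $0\le\theta\le\pi/2$. In rank four,
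\[
u_j=0,\quad j=0,1,2;\qquad\operatorname{Im}u_0=\operatorname{Im}u_j=0,\quad j=1,2.
\]
\emph{Type $(3,0)$.} $\lambda_1u_0+\lambda_2v_0+\lambda_3w_0=0$, with $\lambda_1\lambda_2\lambda_3\ne0$, up to a common factor and permutations.

\smallskip\noindent
\emph{Type $(1,1)$.} $u_0=\operatorname{Re}(\lambda v_0)$, with $\lambda\in\C\setminus\{0\}$, up to $\lambda\mapsto\bar\lambda$.
\end{lemma}

\begin{proof}
\textbf{Case 1.} Type $(1,0)$. Let $\Gamma$ be the set of $j$ such that no element of $\fh$ begins with $e_j$. It is a conjugacy invariant, and its complement is closed under sums of distinct elements. Deleting the largest element of $\Gamma$ preserves this property. Building the sets one element at a time therefore gives those listed.

If $0\notin\Gamma$, then $\fh$ contains an element $e_0+\cdots$. This is conjugate to $e_0$, after which $\fh$ is graded. If $0\in\Gamma$, free coefficients occur in four cases.
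\begin{itemize}
\item For $\{0,2\}$ the first generator is $e_1+\alpha e_2$. Substitutions with $g_1=1$ fix $\alpha$, and dilations reduce it to $0$ or $1$.
\item For $\{0,2,3\}$ it is $e_1+\alpha e_2+\beta e_3$. The flow of $e_2$ removes $\beta$, and $\alpha$ is treated as before.
\item For $\{0,1,3\}$ it is $e_2+\alpha e_3$, and the flow of $e_1$ removes $\alpha$.
\item For $\{0,1,4\}$ we have $e_2+\alpha e_4$ and $e_3+\beta e_4$. The flow of $e_1$ is used up in removing $\beta$. The flows of $e_j$, $j\ge2$, have no effect, and dilations multiply $\alpha$ by a square.
\end{itemize}

In the other cases we use Goursat's lemma. A subalgebra of $\fg_1\oplus\fg_2$ whose projections $\fh_1,\fh_2$ have codimensions $c_1,c_2$ is the fibre product of $\fh_1$ and $\fh_2$ over a common quotient $\mathfrak q$. Its codimension is $c_1+c_2+\dim\mathfrak q$.

\textbf{Case 2.} Type $(2,0)$. Here $\mathfrak q\neq0$ and $c_1+c_2+\dim\mathfrak q\le2$.

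Let $\dim\mathfrak q=1$. The characters of $\fj_\R$, and of its subalgebras $u_1=0$ and $u_2=0$, are the multiples of $u_0$. Those of the subalgebra $u_0=0$ are $\alpha u_1+\beta u_2$, and $G$ acts on them by $(\alpha,\beta)\mapsto(\tau\alpha,\tau^2\beta)$, $\tau\neq0$. This gives the rank three family and the first two lines in rank four.

Let $\dim\mathfrak q=2$. The only ideals of codimension two in $\fj_\R$ are $u_0=u_j=0$, $j=1,2$, with quotients $\langle e_0,e_j\rangle$. An isomorphism of two such quotients has the form $e_0/j\mapsto e_0/j'+\beta e_{j'}$, $e_j\mapsto\alpha e_{j'}$. Conjugation removes $\beta$. Dilations give $\alpha=1$, except that the sign of $\alpha$ survives when $j=j'=2$.

\textbf{Case 3.} Type $(0,1)$. Apply Goursat's lemma to $\fh\otimes\C\subset\fj_\C\oplus\fj_\C$, where $c_1=c_2$. If $\mathfrak q=0$, then $\fh$ is a complex subalgebra of complex codimension at most one, and the argument of Case 1 applies. If $\dim\mathfrak q=1$, then $\fh$ is the kernel of a real character. If $\dim\mathfrak q=2$, then $\fh$ is the preimage of a real form of $\langle e_0,e_j\rangle_\C$, $j=1,2$. Such a form is spanned by $e_0+\beta e_j$ and $\alpha e_j$, and conjugation gives $\beta=0$, $\alpha=1$.

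\textbf{Case 4.} $r\ge3$. The codimension is at most $4-r$. An indecomposable $\fh$ therefore has $r=3$ and, by Goursat's lemma, is the kernel of a character which is nonzero on each summand. The group $G$ fixes all characters of $\fg$.
\end{proof}

Below, $f=f(t)$ unless another argument is shown, and $\zeta=t+ix$. Each entry is considered on the whole domain where its arguments are nonzero, its rank is maximal, and its support points are distinct.

\begin{theorem}\label{three}
Near a generic point, every nonzero realization of $\W$ in $\R^3$ reduces to exactly one of the following, where $\fR_i$ stands for the operator $L_f$:
\begin{align*}
\fR_1&=f\p_t,\\
\fR_2&=f\p_t+f'\p_x,\\
\fR_3&=f\p_t+(f''-xf')\p_x,\\
\fR_4&=f\p_t+(f'''-2xf')\p_x,\\
\fR_5&=f(t)\p_t+f(x)\p_x,\\
\fR_6&=\operatorname{Re}f(\zeta)\,\p_t+\operatorname{Im}f(\zeta)\,\p_x,\\
\fR_{7,8,9}&=f\p_t+xf'\p_x+(\alpha xf''+\beta x^2f''')\p_u,\\
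&\qquad(\alpha,\beta)=(1,0),\ (0,1),\ (1,1),\\
\fR_{10}&=\fR_3+(f'''-2uf')\p_u,\\
\fR_{11}&=\fR_3+(f^{(4)}+2xf'''-3uf')\p_u,\\
\fR_{12}&=\fR_3+(f^{(5)}+5xf^{(4)}+5x^2f'''-4uf')\p_u,\\
\fR_{13}&=\fR_4+(f^{(4)}-2xf''-3uf')\p_u,\\
\fR_{11+i}&=\fR_i+f(u)\p_u,\qquad i=3,4,5,6,\\
\fR_{18}&=\fR_5+(f'(t)+\lambda f'(x))\p_u,\qquad|\lambda|\le1,\\
\fR_{19}&=\fR_6+\operatorname{Re}(e^{i\theta}f'(\zeta))\p_u,\qquad0\le\theta\le\pi/2.
\end{align*}
In $\R$ only $\fR_1$ occurs, and in $\R^2$ only $\fR_1,\dots,\fR_6$.
\end{theorem}

\begin{proof}
The commutation relations follow from the Leibniz rule applied to the derivatives of $fg'-f'g$. The isotropy subalgebras can be read off from the formulae, since $f^{(j+1)}$ is a multiple of $u_j$.

The entries $\fR_1,\dots,\fR_4$ have $\Gamma=\emptyset,\{0\},\{1\},\{2\}$. The entries $\fR_7,\fR_8$ have $\Gamma=\{0,1\},\{0,2\}$, and $\fR_9$ is the non-graded case. The entries $\fR_{10},\dots,\fR_{13}$ have $\Gamma=\{1,2\},\{1,3\},\{1,4\},\{2,3\}$. The entries $\fR_6$, $\fR_{19}$, and $\fR_{18}$ with $\lambda\neq0$ give the remaining indecomposable subalgebras of rank at most three. The other entries are all the products of total rank at most three.

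In each case the fields vanishing on the support have complete flows on the fibre over it. The reflection $s\mapsto-s$ preserves the listed subalgebra, except for $\fR_9$, where it is accounted for by the sign of $x$. So the isotropy subalgebras of each entry run through a whole conjugacy class. Finally, in ranks one and two there are finitely many classes, so $\fh(y)$ can be taken constant. Theorem~\ref{normal} and Lemma~\ref{list} complete the proof.
\end{proof}

Let us compare this with the list $\W_1,\dots,\W_{11}$ of \cite{zh1,zh2}. The entries $\W_1,\dots,\W_9$ contain no $\p_u$, so they fall into the six classes of rank at most two. With $z=e^{-t}$, the isotropy conditions are $f=f'=f'''=0$ for $\W_{10}$ and $f=f'=f''=0$ for $\W_{11}$. These are $\fR_8$ and $\fR_7$. Thus $\fR_9,\dots,\fR_{19}$ are absent from that list. A simple example is $\fR_{16}$, which can be written as
\[
L_k=e^{-kt}\p_t+e^{-kx}\p_x+e^{-ku}\p_u .
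\]

\begin{theorem}\label{four}
Near a generic point, every nonzero realization of $\W$ in $\R^4$ reduces to one of the following:
\begin{enumerate}
\item an entry of Theorem~\ref{three};
\item $\fR_{18}$ or $\fR_{19}$, with the fourth coordinate in place of $\lambda$ or $\theta$;
\item a product of at least two indecomposable models from Lemma~\ref{list}, of total rank four;
\item an indecomposable model of rank four from Lemma~\ref{list}.
\end{enumerate}
These are inequivalent, apart from the order of the factors and the identifications stated in Lemma~\ref{list}.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{normal} and Lemma~\ref{list}. In rank three, $\lambda$ or $\theta$ is a function of the single invariant. Near a generic point it is either constant or can serve as a coordinate.
\end{proof}

\section{The number of essential parameters}

Let $P(n)$ be the largest dimension of a manifold of pairwise non-conjugate subalgebras $\fh$ of rank $n$, over all types. By Theorem~\ref{normal}, it is the largest number of parameters in a family of inequivalent transitive realizations in $\R^n$. We state the result first and then prove it.

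\begin{theorem}\label{moduli}
For every $n\ge1$,
\[
P(n)=\max_{\kappa\in\mathbb Z}\kappa(n-2\kappa)=\lfloor n^2/8\rfloor .
\]
The maximum is attained, for an integer $\kappa$ nearest to $n/4$, by the family
\begin{equation}\label{extremal}
L_f=\sum_{i=1}^{n-\kappa}f(t_i)\p_{t_i}+\sum_{j=1}^{\kappa}\Big(f'(t_j)+\sum_{i=\kappa+1}^{n-\kappa}\lambda_{ji}f'(t_i)\Big)\p_{u_j}.
\end{equation}
\end{theorem}

The second equality follows from $8\kappa(n-2\kappa)=n^2-(n-4\kappa)^2$. The subalgebras belonging to \eqref{extremal} contain $[\fg,\fg]$, and $G$ acts trivially on $\fg/[\fg,\fg]$. So only the finite group of permutations can identify different matrices $(\lambda_{ji})$. On a suitable open set the $\kappa(n-2\kappa)$ parameters are therefore essential, and $P(n)\ge\lfloor n^2/8\rfloor$.

The opposite inequality rests on two lemmas. The first is a piece of Kronecker's theory of matrix pencils.

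\begin{lemma}\label{strings}
Let $A$ be a finite-dimensional complex space and $\Delta\subset A\times A$ a subspace. Suppose that $\{v'-\lambda v:(v,v')\in\Delta\}$ has codimension at most $\sigma$ for every $\lambda\in\C$. Then $A$ has a complete flag $(A_j)$ such that, for all but at most $\sigma$ indices $j$, there is $(v,v')\in\Delta$ with $v\in A_{j-1}$ and $v'\in A_j\setminus A_{j-1}$.
\end{lemma}

\begin{proof}
If $\Delta$ contains $(0,v')$ with $v'\neq0$, take $A_1=\C v'$ and pass to $A/A_1$, which inherits the hypothesis. So we may assume that $\Delta$ is the graph of an operator $T$, defined on a subspace of some codimension $\beta$. The hypothesis then reads $\beta+\dim\ker(T-\lambda)\le\sigma$.

Let $A^{(k)}$ be the domain of $T^k$. The intersection $A^{(\infty)}$ is $T$-invariant, so it is a direct sum of at most $\sigma-\beta$ cyclic subspaces. The operator $T$ induces injections $A^{(k+1)}/A^{(k+2)}\to A^{(k)}/A^{(k+1)}$. As in the construction of a Jordan basis, $A/A^{(\infty)}$ therefore has a basis made of $\beta$ strings $v,Tv,\dots,T^kv$. List the cyclic bases and then the strings. Only the first vector of each can be exceptional.
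\end{proof}

For the second lemma we complexify and undo the truncation, so that $\fg=\bigoplus_{i=1}^rs\,\C[[s]]\p_s$. We call the summands \emph{points}. A \emph{monomial ideal} is an ideal $\bigoplus_is^{a_i}\C[[s]]\p_s$ with $1\le a_i\le\infty$. Let $\fh\subset\fg$ be a subalgebra of codimension $n-r$ which contains $\bigoplus_is^N\C[[s]]\p_s$. Denote by $Z$ the space of linear maps $\varphi:\fh\to\fg/\fh$ such that
\begin{gather}
\varphi([u,v])=[\varphi(u),v]+[u,\varphi(v)],\label{cocycle}\\
\varphi(\fh\cap I)\subset(\fh+I)/\fh\quad\text{for every monomial ideal }I.\label{stratum}
\end{gather}
Let $B\subset Z$ be the subspace of maps $u\mapsto[u,v]$, $v\in\fg$.

\begin{lemma}\label{key}
$\dim Z/B\le\kappa(n-2\kappa)$ for some integer $\kappa$.
\end{lemma}

\begin{proof}
\textbf{Step 1. The first generic element.}
Let $\mu_i\ge1$ be the least order of vanishing of $\fh$ at the $i$th point, and put
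\[
m=\sum_i\mu_i,\qquad\fn=\bigoplus_is^{\mu_i}\C[[s]]\p_s,\qquad M=\fn/\fh .
\]
Then $\dim M=n-m$, and every $\varphi\in Z$ takes values in $M$.

Choose a generic $\xi=f\p_s\in\fh$. It has order $\mu_i$ at each point. Write the elements of $\fn$ as $b\xi$ with $b\in\C[[s]]^r$. Then $X=\operatorname{ad}\xi$ acts by $Xb=fb'$. The spaces $\fn_l=X^{l-1}\fn$ are monomial ideals, with $\fn_2=f\fn$ and $\dim\fn/\fn_2=m$. Put
\[
c=\dim\fn/(\fh+\fn_2)=\dim M/XM,\qquad d=m-c .
\]
Adding an element of $B$ changes $\varphi(\xi)$ by any prescribed element of $XM$. Hence
\[
\dim Z/B\le c+\dim Z_0,\qquad Z_0=\{\varphi\in Z:\varphi(\xi)=0\}.
\]
By \eqref{cocycle}, the elements of $Z_0$ commute with $X$.

\textbf{Step 2. Removal of the nonzero eigenvalues.}
Let $I_0$ be the part of $\fn_2$ at the points with $\mu_i=1$, and let $h_0=\dim(\fh+I_0)/\fh$. Work for a moment modulo terms of high order. Then $X$ is nilpotent on $\fn/I_0$ and diagonalizable on $I_0$. Its eigenvalues there are $j\chi_i(\xi)\neq0$, $j\ge1$, where $\chi_i$ is the coefficient of $e_0$ at the $i$th point.

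Since $\xi$ is generic, an equality $j\chi_i=j'\chi_{i'}$ holds at $\xi$ only if it holds on all of $\fh$. An eigenvalue of multiplicity $\alpha$ thus imposes $\alpha-1$ independent conditions on the image of $\fh$ in $\fn/\fn_2$. Consequently $\alpha-1\le c$.

By \eqref{stratum}, each $\varphi\in Z_0$ induces a map of the same kind for the image of $\fh$ in $\fn/I_0$. If the induced map is zero, then $\varphi$ is a sum of maps between eigenspaces with equal nonzero eigenvalues. An eigenspace in which $\fh$ has codimension $\beta$ contributes $(\alpha-\beta)\beta\le c\beta$ dimensions. The total is at most $ch_0$.

We now factor out $I_0$, keeping the notation. This lowers $n$ by $h_0$ and does not change $m$ or $c$. It remains to prove that
\begin{equation}\label{goal}
c+\dim Z_0\le\kappa(n-2\kappa)\quad\text{for some }\kappa\ge c .
\end{equation}
We also factor out the largest monomial ideal $\fc$ contained in $\fh\cap\fn_2$, on which every $\varphi$ vanishes. All spaces are now finite-dimensional, and $X$ is nilpotent.

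Let $M_l$ be the image of $\fn_l$ in $M$, and put
\[
\fh_l=\fh\cap\fn_l,\qquad c_l=\dim M_l/M_{l+1},\qquad h=\dim M,\qquad h'=h-c .
\]
Then $c_1=c$, $n=m+h$ and $n-2c=d+h'$. The maps $X:M_l/M_{l+1}\to M_{l+1}/M_{l+2}$ are onto, so $c_1\ge c_2\ge\cdots$. Moreover,
\begin{equation}\label{gens}
\dim\fh/(X\fh+\fh_{l+1})\le m-c_l\qquad(l\ge1).
\end{equation}
Indeed, the left side equals the dimension of the kernel of $X$ on $\fh/\fh_{l+1}$. The kernel of $X$ on $\fn/\fn_{l+1}$ has dimension $m$. It contains $\fn_l/\fn_{l+1}$, and so has at least $c_l$ vectors independent modulo $\fh$.

Two cases are immediate. If $h'=0$, then $\dim Z_0\le(d-1)c$. If $d=1$, then $\fh$ is generated under $X$ by $\xi$ and at most $m-1=c$ elements of $\fh_2$, so $\dim Z_0\le ch'$. In both cases \eqref{goal} holds with $\kappa=c$. Assume from now on that $h'>0$ and $d\ge2$.

\textbf{Step 3. The second generic element.}
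Choose a generic $\eta=w\xi\in\fh$. It is independent of $\xi$ modulo $\fn_2$. The operator $Y=\operatorname{ad}\eta$ acts by $Yb=f(wb'-w'b)$, and $Y\fn_l\subset\fn_{l+1}$. Genericity gives two further properties.
\begin{itemize}
\item If $w_i(0)=w_j(0)$, then $b_i(0)=b_j(0)$ for all $b\xi\in\fh$.
\item At a point with $\mu_i\ge2$, the order $\delta_i\ge1$ of $w_i-w_i(0)$ is the least order of $b_i-b_i(0)$ over all $b\xi\in\fh$.
\end{itemize}
Here orders are computed before factoring out $\fc$. Put
\[
V=X\fh+Y\fh,\qquad e=\dim\fh/V,\qquad K_\lambda=\{u\in\fh:Xu\in(Y-\lambda X)\fh\}.
\]
Since $X\xi=0$ and $X\eta=-Y\xi$, both $\xi$ and $\eta$ lie in $K_\lambda$. Fix $\lambda\in\C$ for which $\sigma=\dim\fh/(V+K_\lambda)$ is largest.

Call a point \emph{deep} if $\fn_2$ and $\fc$ differ there. Deep points exist because $h'>0$, and they have $\mu_i\ge2$. Let $J$ be the set of deep points with $w_i(0)=\lambda$. Put
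\[
\delta=\sum_{i\in J}\min(\delta_i,\mu_i)-1\quad\text{if }J\ne\emptyset,\qquad\delta=0\quad\text{if }J=\emptyset .
\]
Let $I'\supset\fn_2$ be the monomial ideal defined by $\operatorname{ord}b_i\ge\min(\delta_i,\mu_i)$ for $i\in J$. By genericity, $\fh=\C\xi+\fh\cap I'$. By \eqref{stratum}, all $\varphi\in Z_0$ take values in $M'=(\fh+I')/\fh$. This space contains $M_2$ and has codimension $\delta$ in $M$. In particular $\delta\le c$.

We claim that
\begin{equation}\label{pencil}
\sigma+1+e\le m+\delta .
\end{equation}
The operator $X$ induces an injection of $\fh/(V+K_\lambda)$ into $V/((Y-\lambda X)\fh+XV)$. The last denominator contains $D\fh$, where $D=Y-\lambda X+\varepsilon X^2$ and $\varepsilon\in\C$ is generic. Therefore
\begin{equation}\label{kerD}
\sigma+e\le\dim\fh/D\fh=\dim(\fh\cap\ker D).
\end{equation}

We estimate $\dim\ker D=\dim\fn/D\fn$ point by point. A point which is not deep contributes $\mu_i$. At a deep point we have $Db=f\,Eb$, where
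\[
Eb=(w-\lambda)b'-w'b+\varepsilon(fb')' .
\]
If $w_i(0)\ne\lambda$, then $Es^j$ has order $j-1$ for all $j\ge1$. So $E$ is onto, and the contribution is $\mu_i$. If $i\in J$, then $Es^j$ is the sum of two series, whose leading terms are nonzero multiples of
\[
(j-\delta_i)s^{j+\delta_i-1}\qquad\text{and}\qquad\varepsilon j(j+\mu_i-1)s^{j+\mu_i-2}.
\]
For generic $\varepsilon$ its order is $j+\min(\delta_i,\mu_i-1)-1$ for all $j\ge0$, with at most one exception. The cokernel of $E$ thus has dimension at most $\min(\delta_i,\mu_i)$. Altogether, $\dim\ker D\le m$ if $J=\emptyset$, and $\dim\ker D\le m+\delta+1$ otherwise.

Part of this kernel lies outside $\fh$. At a deep point, take a monomial $u\in\fn_2$ whose order is one less than that of $\fc$. Then $Xu=Yu=0$, so $Du=0$. Also $u\notin\fh$, by the maximality of $\fc$. With \eqref{kerD}, this proves \eqref{pencil} when $J=\emptyset$.

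If $J\neq\emptyset$, take the deep point in $J$. Choose $u'\in\fn$, supported at the same point, with $Xu'=u$ and $\operatorname{ord}u'=\operatorname{ord}u-\mu_i+1$. Then $(Y-\lambda X)u'$ has higher order than $u$, and $X^2u'=0$. Hence $Du'=0$. If $\alpha u+\beta u'\in\fh$, then applying $X$ gives $\beta=0$, and so $\alpha=0$. Thus $\dim(\fh\cap\ker D)\le m+\delta-1$, and \eqref{pencil} follows.

\textbf{Step 4. An adapted system of generators.}
Apply Lemma~\ref{strings} to $A=\fh/(V+\C\xi+\C\eta)$, with $\Delta$ the image of $\{(v,v'):Xv'=Yv\}$. For every scalar $\lambda'$, the differences $v'-\lambda'v$ fill the image of $K_{\lambda'}$, so the hypothesis holds with our $\sigma$.

We obtain a basis $v_1=\xi$, $v_2=\eta$, $v_3,\dots,v_e$ of $\fh$ modulo $V$. Put $V_j=V+\langle v_1,\dots,v_j\rangle$. For all but at most $\sigma$ indices $j\ge3$,
\begin{equation}\label{bound}
Xv_j\in YV_{j-1}.
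\end{equation}
Call $v_2$ and the exceptional vectors \emph{free}, and call the others, including $v_1$, \emph{bound}. By \eqref{pencil}, the number $\nu$ of free vectors satisfies
\begin{equation}\label{nu}
\nu+e\le m+\delta .
\end{equation}
Let the \emph{level} $l_j$ be the least $l\ge1$ with $v_j\notin V_{j-1}+\fh_{l+1}$. The number of vectors of level at most $l$ is $\dim\fh/(V+\fh_{l+1})$. This equals $d$ for $l=1$, and is at most $m-c_l$ by \eqref{gens}. Assign to $v_j$ the weight
\[
\omega_j=\begin{cases}
c_{l_j},&v_j\text{ bound},\\
h-\delta,&v_j\text{ free},\ l_j=1,\\
\dim M_{l_j},&v_j\text{ free},\ l_j\ge2 .
\end{cases}
\]
We show that
\begin{equation}\label{weights}
c+\dim Z_0\le\omega:=\sum_{j=1}^e\omega_j .
\end{equation}

We have $\omega_1=c$. The condition $\varphi(\eta)=0$ defines a subspace $Z_1\subset Z_0$ of codimension at most $\dim M'=\omega_2$. The elements of $Z_1$ commute with both $X$ and $Y$.

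For $0\ne\varphi\in Z_1$, let $l$ be the largest index with $\varphi(\fh)\subset M_l$. Then $\varphi$ maps $V$ and $\fh_{l+1}$ into $M_{l+1}$. Let $j\ge3$ be the first index with $\varphi(v_j)\notin M_{l+1}$. Since $\varphi(V_{j-1}+\fh_{l+1})\subset M_{l+1}$, we have $l\ge l_j$. The class of $\varphi(v_j)$ lies in $M_l/M_{l+1}$, and in $M'/M_2$ if $l=1$. If $v_j$ is bound, then \eqref{bound} gives
\[
X\varphi(v_j)\in Y\varphi(V_{j-1})\subset M_{l+2},
\]
so this class lies in a fixed subspace of dimension $c_l-c_{l+1}$.

The pairs $(l,j)$, ordered lexicographically, define a filtration of $Z_1$, and we have just bounded each of its quotients. For fixed $j$, the sum of these bounds over $l\ge l_j$ is $\omega_j$. This proves \eqref{weights}.

\textbf{Step 5. The count.}

\textbf{Case 1.} Let $\nu\ge c$. A free vector has weight at most $h-\delta$, because $\dim M_2=h-c\le h-\delta$. A bound vector has weight at most $c\le\nu$. By \eqref{nu},
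\[
\omega\le\nu(h-\delta+e-\nu)\le\nu(h+m-2\nu)=\nu(n-2\nu).
\]

\textbf{Case 2.} Let $\nu<c$. Denote by $\nu_1$ the number of free vectors of level one, and by $d_l$ the number of all vectors of level $l$. For $l\ge2$, let $\rho_l$ be $d_l$ plus the number of free vectors of level less than $l$. Then
\[
\omega=dc-\nu_1\delta+\sum_{l\ge2}c_l\rho_l .
\]
At most $m-c_l-d=c-c_l$ vectors have level between $2$ and $l$, so $\rho_l\le\nu_1+c-c_l$. Thus $\rho_l>c$ implies $c_l<\nu_1$.

Next, $\rho_l-c\le d_l-(c-\nu)$, where $c-\nu>0$ and $\sum_{l\ge2}d_l=e-d$. By \eqref{nu},
\[
\sum_{l\ge2}\max(\rho_l-c,0)\le\max(e-d-c+\nu,0)\le\delta .
\]
Together these give $\sum_{l\ge2}c_l\rho_l\le ch'+\nu_1\delta$. Hence $\omega\le c(d+h')=c(n-2c)$.

In both cases \eqref{goal} holds with $\kappa=\max(\nu,c)$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{moduli}]
Let $\mathcal N$ be a manifold of pairwise non-conjugate subalgebras of rank $n$. Its tangent vectors at $\fh$ are maps $\fh\to\fg/\fh$ satisfying \eqref{cocycle}. Shrink $\mathcal N$ so that the following are constant: the dimensions of the intersections of $\fh\otimes\C$ with the finitely many truncated monomial ideals, the dimension of the orbit $G\fh$, and the dimension of $T_\fh\mathcal N\cap T_\fh(G\fh)$.

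The intersections with the ideals then vary smoothly, which gives \eqref{stratum}. The intersection of the two tangent spaces is zero. Otherwise $\mathcal N$ would contain a nonconstant curve $\fh(\tau)$ whose velocity is generated by a smooth function $v(\tau)\in\fg$. Integrating $v(\tau)$ in $G$ would show that this curve lies in one orbit.

Hence $T_\fh\mathcal N\otimes\C$ embeds in $Z/B$, and Lemma~\ref{key} gives $\dim\mathcal N\le\lfloor n^2/8\rfloor$.
\end{proof}

For $n=1,\dots,8$ we get $P(n)=0,0,1,2,3,4,6,8$. The first four values agree with Lemma~\ref{list}. By part 3 of Theorem~\ref{normal}, a realization of rank $q$ in $\R^n$ is specified by at most $\lfloor q^2/8\rfloor$ functions of its $n-q$ invariants. The family \eqref{extremal}, with $q$ in place of $n$ and $\lambda_{ji}=\lambda_{ji}(y)$, uses that many.

\section{Realizations of the Virasoro algebra}

At every point, the isotropy subalgebra of a realization of $\mathfrak V$ in $\R^n$ has codimension at most $n$. By Theorem PS it contains $C$, so $\rho(C)=0$. This extension of the theorem of \cite{zh1} to all $n$ is an immediate consequence of \cite{ps}, and we do not claim it as new. It shows that Theorems~\ref{normal}--\ref{moduli} hold for the Virasoro algebra without change.

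\section{Some applications: invariant equations}

Realizations with several support points are useful because the jets of one function $f$ at distinct points are independent. We illustrate this with the two-parameter family of type $(3,0)$ in $\R^4$:
\begin{equation}\label{threepoint}
L_f=f(t)\p_t+f(x)\p_x+f(y)\p_y-\big(\lambda_1f'(t)+\lambda_2f'(x)+\lambda_3f'(y)\big)\p_u .
\end{equation}
Here $\lambda_1\lambda_2\lambda_3\ne0$, and a common factor can be absorbed in $u$. Regard $u$ as a function of $t,x,y$. The prolongation formula \cite{olv} gives
\begin{gather*}
\delta u_t=-\lambda_1f''(t)-f'(t)u_t,\qquad\delta u_{tx}=-\big(f'(t)+f'(x)\big)u_{tx},\\
\delta u_{tt}=-\lambda_1f'''(t)-f''(t)u_t-2f'(t)u_{tt},
\end{gather*}
and similarly for the other derivatives.

Let $t,x,y$ be distinct and nonzero, and let $u_{tx}u_{ty}u_{xy}\neq0$. The values of $f,f',f'',f'''$ at the three points move, respectively, the independent variables, the mixed derivatives, the first derivatives and the pure second derivatives. They do so independently, so the orbits have dimension $12$ in the $13$-dimensional space of $2$-jets. There is thus exactly one independent invariant. In this region the invariant second-order equations are, locally,
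\begin{equation}\label{pde}
|u_{tx}|^{\alpha}\,|u_{ty}|^{\beta}\,|u_{xy}|^{\gamma}=K e^{u},\qquad K>0,
\end{equation}
where $\alpha+\beta=\lambda_1$, $\alpha+\gamma=\lambda_2$ and $\beta+\gamma=\lambda_3$.

By the independence of the jets, \eqref{pde} admits \eqref{threepoint} with three unrelated smooth functions in place of $f(t)$, $f(x)$, $f(y)$. An example is $u_{tx}u_{ty}u_{xy}=e^u$. The limiting case $\alpha=1$, $\beta=\gamma=0$ is the Liouville equation, whose symmetry is $\fR_{18}$ with $\lambda=1$, up to the sign of $u$.

\section{Concluding Remarks}

Near a generic point, every realization of the Witt or Virasoro algebra in $\R^n$ is a quotient of the action on jets at finitely many points. In each rank these quotients form finitely many families. The largest family in rank $n$ has exactly $\lfloor n^2/8\rfloor$ parameters, and \eqref{extremal} attains this number. We have listed the families for $n\le4$. For larger $n$, Theorem~\ref{normal} reduces the list to a finite-dimensional conjugacy problem, but we have not written it out.

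Two questions remain. One is the form of a realization at the exceptional points, where the rank drops or support points collide. The other, raised in \cite{zh1,zh2}, is the classification of realizations of the Kac--Moody--Virasoro algebras in $\R^4$. Theorem~\ref{four} supplies the possible forms of their Witt subalgebra.

\begin{thebibliography}{99}
\bibitem{bcr} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.
\bibitem{boz} S. Bozlee, Close connectedness of the moduli stack of reduced curves, arXiv:2604.03930.
\bibitem{bi} L. Buzaglo and C. Ingalls, Lie subalgebras of vector fields on curves, arXiv:2606.21748.
\bibitem{cm} L. Chen and K. Mann, Structure theorems for actions of homeomorphism groups, arXiv:1902.05117.
\bibitem{dav} D. David, N. Kamran, D. Levi and P. Winternitz, Subalgebras of loop algebras and symmetries of the Kadomtsev--Petviashvili equation, \emph{Phys. Rev. Lett.} \textbf{55} (1985), 2111--2113.
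\bibitem{vdd} L. van den Dries, \emph{Tame Topology and O-minimal Structures}, Cambridge University Press, 1998.
\bibitem{gs} V. Guillemin and S. Sternberg, An algebraic model of transitive differential geometry, \emph{Bull. Amer. Math. Soc.} \textbf{70} (1964), 16--47.
\bibitem{hz} Q. Huang and R. Zhdanov, Realizations of the Witt and Virasoro algebras and integrable equations, \emph{J. Nonlinear Math. Phys.} \textbf{27} (2020).
\bibitem{mum} D. Mumford, Pathologies IV, \emph{Amer. J. Math.} \textbf{97} (1975), 847--849.
\bibitem{olv} P. J. Olver, \emph{Applications of Lie Groups to Differential Equations}, Springer, 1986.
\bibitem{ps} A. V. Petukhov and S. J. Sierra, The Poisson spectrum of the symmetric algebra of the Virasoro algebra, arXiv:2106.02565.
\bibitem{pfl} N. Pflueger, On non-primitive Weierstrass points, arXiv:1608.05666.
\bibitem{pop} R. O. Popovych, V. M. Boyko, M. O. Nesterenko and M. W. Lutfullin, Realizations of real low-dimensional Lie algebras, arXiv:math-ph/0301029.
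\bibitem{sha} A. Shalev, Growth functions, $p$-adic analytic groups, and groups of finite coclass, \emph{J. London Math. Soc.} \textbf{46} (1992), 111--122.
\bibitem{zh1} R. Zhdanov and Q. Huang, On realizations of the Virasoro algebra, arXiv:1310.2846.
\bibitem{zh2} R. Zhdanov and Q. Huang, On realizations of the Witt algebra in $\R^3$, arXiv:1407.5387.
\end{thebibliography}

\end{document}
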